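\documentclass[12pt,fleqn]{article}

\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{remarknote}{Remark}
\numberwithin{equation}{theorem}

\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\GQuord}{GQuord}
\DeclareMathOperator{\GR}{GR}
\newcommand{\ofo}{\mathsf{ofo}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\wXi}{\Xi^{\mathrm{w}}}
\newcommand{\bOne}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\let\rho=\varrho
\let\epsilon=\varepsilon
\let\kappa=\varkappa

\title{Higher transitivity and clones determined\\ by their translations}
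\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{Abstract.} \small Moorhead and P\"oschel proved that every
$d$-dimensional generalized quasiorder has the property $\Xi_d$: an operation
preserves it if and only if its translations of arity at most $d$ do. We prove
this under a weaker hypothesis, $d$-transitivity, which needs no rectangular
arrangement of the coordinates and follows from every universal Horn condition
that implies $\Xi_d$. It holds for each $m$-ary relation with constants and a
Mal'cev polymorphism, with the optimal value $d=m-1$. On a finite set we then
characterize the relations which satisfy $\Xi_d$ for some $d$. The
characterization is decidable, and the worst case for the least such $d$ is
bounded above and below in terms of Graham--Rothschild numbers. Finally, we show
that a clone on three elements can be determined by generalized quasiorders
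without having finite dimension, which answers a question of Moorhead and
P\"oschel.

\normalsize
\section*{Introduction}

In order to know whether an operation preserves an equivalence relation, it is
enough to look at the unary functions that remain when all other variables are
fixed at constants. This observation of Mal'cev~\cite{Mal} is the case $d=1$ of
the following property $\Xi_d$ of a relation $\rho$: for every operation $f$,
\[
  f\triangleright\rho\iff
  \text{all translations of $f$ of arity at most $d$ preserve $\rho$.}
\]
Jakub\'ikov\'a-Studenovsk\'a, P\"oschel and Radeleczki~\cite{JPR} established
$\Xi_1$ for their generalized quasiorders, which may have any arity. Moorhead and
P\"oschel~\cite{MP} introduced \emph{$d$-dimensional generalized quasiorders}.
These are relations whose coordinates form a box
$B_1^{d_1}\times\dots\times B_s^{d_s}$, where $d=d_1+\dots+d_s$, and which are
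reflexive and transitive, in a suitable sense, along each factor. Their main
theorem \cite[Theorem~6.9]{MP} says that such relations satisfy $\Xi_d$. They
also prove a converse up to primitive positive definitions: on a finite set, a
relation with $\Xi_d$ has the same polymorphisms as some $d$-dimensional
generalized quasiorder \cite[Proposition~7.5]{MP}.

The hypothesis of that theorem already fails for very simple relations. Take
\[
  \rho=\{(x,y,z)\in\Z_3^3\mid x+y+z=0\}.
\]
Multiplication does not preserve $\rho$ although its unary translations do, so
$\Xi_1(\rho)$ is false. Since three coordinates can only be arranged in a line,
$\rho$ is not a generalized quasiorder of any dimension. Nevertheless
$\Xi_2(\rho)$ is true. This suggests two questions:
\begin{itemize}
\item[] \emph{How far can the hypothesis on $\rho$ be weakened?}
\item[] \emph{Can one tell from $\rho$ whether $\Xi_d(\rho)$ holds for some $d$,
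  and how large does $d$ have to be?}
\end{itemize}

For the first question we replace the box by the monoid of all coordinate
transformations under which $\rho$ is closed, and we use this monoid to define
\emph{$d$-transitivity}. Every $d$-dimensional generalized quasiorder is
$d$-transitive (Proposition~\ref{prop:gquord}), and every $d$-transitive relation
with constants satisfies $\Xi_d$ (Theorem~\ref{thm:trans}). Conditions such as
reflexivity and transitivity are universal Horn sentences, and no condition of
this kind can give more: the $d$-transitive relations are exactly those for which
$\Xi_d$ holds in all substructures of powers (Theorem~\ref{thm:horn}).

The example above is a special case of Theorem~\ref{thm:malcev}. Every $m$-ary
relation which contains the constant tuples and has a Mal'cev polymorphism is
$(m-1)$-transitive, and so it satisfies $\Xi_{m-1}$. The value $m-1$ is optimal,
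whereas the polymorphism clone of a generalized quasiorder with $m$ coordinates
has dimension at most $\log_2m$.

Our main result, Theorem~\ref{thm:main}, answers the second question for every
relation on a finite set. Such a relation satisfies $\Xi_d$ for some $d$
\emph{if and only if} it contains the constant tuples and is
\emph{ofo-transitive}. The latter is a finite condition which does not mention
$d$, so the property is decidable. If it holds and $|\rho|\leq k$, then one can
take
\[
  d=k\cdot\GR\bigl(k,k+1,k^{k^{2k}}\bigr),
\]
where $\GR$ denotes the Graham--Rothschild number. These numbers cannot be
avoided. The bound is optimal up to an elementary change of the parameter $k$ and
a polynomial factor, and no elementary bound exists (Theorem~\ref{thm:lower} and
Corollary~\ref{cor:growth}).

Several of our tools come from elsewhere. The Mal'cev case uses the strong cube
terms of Opr\v{s}al~\cite{Opr}. Functions determined by the order of first
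occurrence (``ofo'') were studied by Lehtonen~\cite{Leh}. Obtaining decidability
by making a counterexample canonical with a Ramsey theorem is the strategy which
Bodirsky, Pinsker and Tsankov~\cite{BPT} used for infinite structures. Here the
Ramsey theorem is applied to the variables of an operation instead of its domain.

The paper is organized as follows.
\emph{Section~\ref{sec:prelim}} fixes the terminology.
In \emph{Section~\ref{sec:trans}} we introduce $d$-transitivity and compare it
with $\Xi_d$.
In \emph{Section~\ref{sec:malcev}} we treat Mal'cev relations and characterize
congruence permutable varieties.
\emph{Section~\ref{sec:finite}} contains the main theorem, and
\emph{Section~\ref{sec:large}} the lower bound.
In \emph{Section~\ref{sec:chains}} we answer negatively the question from
\cite[Section~10(I)]{MP} whether a clone on a finite set that is determined by
generalized quasiorders must have finite dimension. Some open problems are
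collected in \emph{Section~\ref{sec:conclusion}}.

\section{Preliminaries}\label{sec:prelim}

\begin{notation}
We write $[n]:=\{1,\dots,n\}$, and $d$ is always a positive integer. Base sets
are nonempty and may be infinite unless we say otherwise. A \emph{relation} on
$A$ is a nonempty set $\rho\subseteq A^X$, where $X$ is a finite nonempty set of
\emph{coordinates}. Its \emph{arity} is $|X|$, and $\Ima\rho$ is the set of all
values of its members. We say that $\rho$ \emph{has constants} if it contains all
constant maps $X\to A$, and that it \emph{has internal constants} if it contains
those with a value in $\Ima\rho$.

For $f:B^n\to A$ and $s_1,\dots,s_n\in B^X$, the map $f(s_1,\dots,s_n)\in A^X$ is
computed pointwise. An operation $f$ on $A$ \emph{preserves} $\rho$, written
$f\triangleright\rho$, if $f(s_1,\dots,s_n)\in\rho$ for all $s_i\in\rho$. These
operations form the clone $\Pol\rho$. We allow $n=0$, and a clone which contains
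a constant operation is understood to contain its nullary version. For finite
$A$, the $k$-ary part $F^{(k)}$ of a clone $F$ is a relation with coordinate set
$A^k$.
\end{notation}

\begin{definition}
Let $f:B^n\to A$. An \emph{instance} of $f$ is a function
$g(x_1,\dots,x_k)=f(t_1,\dots,t_n)$, where each $t_i$ is one of $x_1,\dots,x_k$
or an element of $B$. A \emph{basic translation} of $f$ is obtained by fixing
some (possibly none or all) of its variables at elements of $B$, and a
\emph{facet} by fixing exactly one.

A \emph{minion with constants} from $B$ to $A$ is a set $M$ of functions
$B^n\to A$ ($n\geq0$) which contains the constant functions and is closed under
instances. A function $f$ is \emph{critical} for $M$ if $f\notin M$ but all
facets of $f$ belong to $M$. The \emph{dimension} $\dim M$ is the least $d\geq1$
such that no critical function has arity greater than $d$, or $\infty$ if there
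is no such $d$.
\end{definition}

Every function outside $M$ has a critical basic translation. Hence $\dim M\leq d$
if and only if $M$ contains every function whose basic translations of arity at
most $d$ are all in $M$. For a clone with constants, $\dim$ is therefore the
$\GQuord$-dimension of \cite[Definition~8.1]{MP}.

\begin{definition}
A relation $\rho$ satisfies $\Xi_d$ if, for every operation $f$, we have
$f\triangleright\rho$ exactly when all basic translations of $f$ of arity at most
$d$ preserve $\rho$. The property $\wXi_d$ is defined in the same way, except
that variables are fixed only at elements of $\Ima\rho$.
\end{definition}

These are the properties from \cite[Section~2]{MP}, where the translations are
padded to arity $d$ by fictitious variables. Taking for $f$ the identity map, we
see that $\Xi_d$ forces constants. Thus
\[
  \Xi_d(\rho)\iff \rho\text{ has constants and }\dim\Pol\rho\leq d.
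\]

\begin{definition}\label{def:determined}
A minion with constants $M$ is \emph{$k$-determined} if it contains every
function whose $k$-ary instances all belong to $M$.
\end{definition}

If all $k$-ary instances of $f$ belong to $M$, then so do those of smaller arity.
If $\rho$ has constants and $|\rho|\leq k$, then $\Pol\rho$ is $k$-determined,
since a list of members of $\rho$ has at most $k$ different entries. If a clone
$F$ with constants on a finite set is $k$-determined, then $F=\Pol F^{(k)}$, as
one sees by applying an operation to projections and constants.

\begin{definition}[{\cite[Definitions~5.3 and~6.3]{MP}}]\label{def:gquord}
A relation $\rho\subseteq A^{B^d}$ is a \emph{weak generalized quasiorder of
simple arity} if it has the following two properties. First, it is closed under
taking a facet and then adding a fictitious first or last variable. Second, if
all facets of $h:B^{d+1}\to A$ are in $\rho$, then so is each function obtained
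from $h$ by identifying a variable with an earlier one.

If $X=X_1\times\dots\times X_s$, then $r\in A^X$ can be read as a map $r^{(j)}$
from $X_j$ to $A^{\prod_{i\neq j}X_i}$. For $\rho\subseteq A^X$ put
$\rho^{(j)}:=\{r^{(j)}\mid r\in\rho\}$. If $X_j=B_j^{d_j}$ and each $\rho^{(j)}$
is a weak generalized quasiorder of simple arity, then $\rho$ is a \emph{weak
generalized quasiorder of dimension $d_1+\dots+d_s$}. It is a \emph{generalized
quasiorder} if it also has constants. Factors with $d_j=0$ impose no condition
and will be omitted.
\end{definition}

We need two facts about simple arity.

\begin{lemma}[{\cite[Lemma~5.8(i),(iii)]{MP}}]\label{lem:MP}
Let $\rho\subseteq A^{B^d}$ be a weak generalized quasiorder of simple arity.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $g\in\rho$. Put a possibly empty run $x_u,x_{u+1},\dots,x_v$ of the
  variables $x_1,\dots,x_d$, in this order, into some places of $g$, and put
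  constants into the others. The resulting function of $x_1,\dots,x_d$ is in
  $\rho$.
\item If $n>d$ and all $d$-ary basic translations of $h:B^n\to A$ are in $\rho$,
  then so is each function obtained from $h$ by $n-d$ successive identifications
  of a variable with an earlier one.
\end{enumerate}
\end{lemma}

\section{Transitivity for arbitrary arities and the property $\Xi_d$}
\label{sec:trans}

In this section we extend \cite[Theorem~6.9]{MP} to relations whose coordinate
set carries no structure, and we show in which sense the extension is optimal.

\begin{definition}\label{def:trans}
For $\rho\subseteq A^X$ let
\[
  S(\rho):=\{\mu:X\to X\mid r\circ\mu\in\rho\text{ for all }r\in\rho\}.
\]
This is a monoid, and it contains all constant maps if and only if $\rho$ has
internal constants. We call $\rho$ \emph{$d$-transitive} if it has internal
constants and every $h:X^{d+1}\to A$ with
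\begin{equation}\label{eq:premise}
  h(\mu_0,\dots,\mu_d)\in\rho\quad
  \text{whenever $\mu_0,\dots,\mu_d\in S(\rho)$ and some $\mu_i$ is constant}
\end{equation}
has its diagonal $h(\id,\dots,\id)$ in $\rho$.
\end{definition}

For $d=1$, condition \eqref{eq:premise} says that the rows and columns of the
matrix $h$ belong to $\rho$, so we recover the transitivity of \cite{JPR}.

\begin{lemma}\label{lem:key}
Let $\rho\subseteq A^X$ be $d$-transitive, let $\sigma\subseteq B^X$ satisfy
$S(\rho)\subseteq S(\sigma)$, and let $f:B^n\to A$. Suppose that
$f(s_1,\dots,s_n)\in\rho$ whenever $s_1,\dots,s_n\in\sigma$ and at most $d$ of
them are nonconstant. Then $f(s_1,\dots,s_n)\in\rho$ for all
$s_1,\dots,s_n\in\sigma$.
\end{lemma}

\begin{proof}
We use induction on the number of nonconstant $s_i$, which we may assume to
exceed $d$. Choose $\pi:[n]\to\{0,\dots,d\}$ such that each of the $d+1$ fibres
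contains the index of a nonconstant $s_i$, and put
\[
  h(x_0,\dots,x_d):=f\bigl(s_1(x_{\pi(1)}),\dots,s_n(x_{\pi(n)})\bigr).
\]
For $\mu_0,\dots,\mu_d\in S(\rho)$ we have
$h(\mu_0,\dots,\mu_d)=f(s_1\circ\mu_{\pi(1)},\dots,s_n\circ\mu_{\pi(n)})$, and
all arguments on the right are in $\sigma$. If some $\mu_j$ is constant, then the
number of nonconstant arguments has decreased. So \eqref{eq:premise} holds by
induction, and $f(s_1,\dots,s_n)=h(\id,\dots,\id)\in\rho$.
\end{proof}

\begin{theorem}\label{thm:trans}
Every $d$-transitive relation satisfies $\wXi_d$. If it has constants, then it
satisfies $\Xi_d$.
\end{theorem}

\begin{proof}
Let $\rho$ be $d$-transitive. If $f\triangleright\rho$, then the basic
translations of $f$ over $\Ima\rho$ preserve $\rho$, because $\rho$ has internal
constants. Conversely, if those of arity at most $d$ preserve $\rho$, then
Lemma~\ref{lem:key} applies with $\sigma=\rho$. If $\rho$ has constants, then
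$\Ima\rho=A$ and the two properties coincide.
\end{proof}

Next we check that this contains the main theorem of \cite{MP}. The counting in
the next two proofs is adapted from \cite[Lemma~5.14 and Theorem~6.9]{MP}.

\begin{lemma}\label{lem:product}
Let $X=X_1\times\dots\times X_s$ and $\rho\subseteq A^X$. If each $\rho^{(j)}$ is
$d_j$-transitive, then $\rho$ is $d$-transitive for $d=d_1+\dots+d_s$.
\end{lemma}

\begin{proof}
Put $S_j:=S(\rho^{(j)})$. Every product map $\nu_1\times\dots\times\nu_s$ with
$\nu_j\in S_j$ belongs to $S(\rho)$. In particular, $\rho$ has internal
constants. Let $h$ satisfy \eqref{eq:premise}. For a matrix $\mu=(\mu_{ij})$ with
$0\leq i\leq d$, $j\in[s]$ and $\mu_{ij}\in S_j$, put
$\mu_i:=\mu_{i1}\times\dots\times\mu_{is}$ and $h_\mu:=h(\mu_0,\dots,\mu_d)$.
Call column $j$ \emph{heavy} if it has more than $d_j$ nonconstant entries. We
prove $h_\mu\in\rho$ by induction on the number of heavy columns.

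If there is none, then $\mu$ has at most $d$ nonconstant entries. Hence some
$\mu_i$ is constant and \eqref{eq:premise} applies. Otherwise let column $j$ be
heavy. Write the elements of $X$ as $(z,y)$ with $z\in X_j$, write
$\mu_i(z,y)=(\mu_{ij}(z),\mu_i'(y))$, and define
\[
  H(z_0,\dots,z_d)(y):=h\bigl((z_0,\mu_0'(y)),\dots,(z_d,\mu_d'(y))\bigr).
\]
If $\tilde\mu$ arises from $\mu$ by replacing column $j$ by
$\nu_0,\dots,\nu_d\in S_j$, then $H(\nu_0,\dots,\nu_d)=(h_{\tilde\mu})^{(j)}$. By
induction this is in $\rho^{(j)}$ if at most $d_j$ of the $\nu_i$ are
nonconstant. By Lemma~\ref{lem:key}, applied to $\rho^{(j)}$ and $\sigma=S_j$, it
is always in $\rho^{(j)}$. Thus $h_\mu\in\rho$. Taking all $\mu_{ij}=\id$
completes the proof.
\end{proof}

\begin{proposition}\label{prop:gquord}
Every weak generalized quasiorder of dimension $d$ is $d$-transitive.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:product} we may assume that $\rho$ has simple arity $X=B^d$.
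It has internal constants by Lemma~\ref{lem:MP}(i). Let $h$ satisfy
\eqref{eq:premise}, and regard it as a function of $d+1$ blocks of $d$ variables
ranging over $B$. A $d$-ary basic translation of this function has the form
$h(\mu_0,\dots,\mu_d)$, where $\mu_i$ fills block $i$ with constants and a run of
consecutive variables. Each $\mu_i$ is in $S(\rho)$ by Lemma~\ref{lem:MP}(i), and
one of them is constant since only $d$ variables remain. So all these
translations are in $\rho$, and Lemma~\ref{lem:MP}(ii) gives
$h(\id,\dots,\id)\in\rho$.
\end{proof}

For nonempty sets $I$ and $C\subseteq A^I$, let $\rho[C]$ be the set of all
$t\in C^X$ whose components $x\mapsto t(x)(i)$, $i\in I$, belong to $\rho$. Thus
$(C,\rho[C])$ is an induced substructure of the power $(A,\rho)^I$.

\begin{theorem}\label{thm:horn}
The following are equivalent for a relation $\rho\subseteq A^X$ with constants:
\begin{enumerate}[label=\textup{(\alph*)}]
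\item $\rho$ is $d$-transitive.
\item Every relation $\rho[C]$ satisfies $\Xi_d$.
\end{enumerate}
In particular, if all models of a set of universal Horn sentences satisfy
$\Xi_d$, then all of them are $d$-transitive.
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b): The relation $\sigma=\rho[C]$ has constants and
$S(\rho)\subseteq S(\sigma)$. Given $f:C^n\to C$ whose basic translations of
arity at most $d$ preserve $\sigma$, apply Lemma~\ref{lem:key} to each component
$C^n\to A$ of $f$.

(b)$\Rightarrow$(a): Define $e:X\to A^\rho$ by $e(x):=(r(x))_{r\in\rho}$, and let
$C:=e(X)\times A$. Every map $X\to e(X)$ has the form $e\circ\mu$, so
\[
  \rho[C]=\{(e\circ\mu,r)\mid\mu\in S(\rho),\ r\in\rho\}.
\]
Let $h$ satisfy \eqref{eq:premise}. Its unary basic translations belong to
$\rho$, so they agree at $x$ and $x'$ whenever $e(x)=e(x')$. Hence, for a fixed
$x^*\in X$, we can define an operation on $C$ by
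\[
  f\bigl((e(x_0),a_0),\dots,(e(x_d),a_d)\bigr):=\bigl(e(x^*),h(x_0,\dots,x_d)\bigr).
\]
It sends members $(e\circ\mu_i,r_i)$ of $\rho[C]$ to
$(e(x^*),h(\mu_0,\dots,\mu_d))$. If one of these members is constant, then its
$\mu_i$ can be chosen constant, and the value is in $\rho[C]$. So all facets of
$f$ preserve $\rho[C]$. By (b) so does $f$, which gives
$h(\id,\dots,\id)\in\rho$.

The last statement follows because universal Horn sentences pass to powers and
to induced substructures.
\end{proof}

On a finite set, Theorem~\ref{thm:trans} also becomes an equivalence when $\rho$
is replaced by a single relation which does not depend on $d$.

\begin{proposition}\label{prop:saturate}
Let $\rho$ be a relation with constants on a finite set $A$, let $F=\Pol\rho$ and
$k\geq|\rho|$. Then $\Xi_d(\rho)$ holds if and only if $F^{(k)}$ is
$d$-transitive.
\end{proposition}

\begin{proof}
Since $F=\Pol F^{(k)}$, one direction is Theorem~\ref{thm:trans}. Assume
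$\Xi_d(\rho)$ and let $h:(A^k)^{d+1}\to A$ satisfy \eqref{eq:premise} for
$F^{(k)}$. The monoid $S(F^{(k)})$ contains all maps $A^k\to A^k$ whose
components are projections or constants. So if $h'$ is obtained from $h$ by
fixing one whole block of $k$ variables, then all $k$-ary instances of $h'$ are
in $F$, and therefore $h'\in F$. Regard $h$ as an operation on $A$. Each of its
basic translations of arity at most $d$ fixes a whole block and so belongs to
$F$. Thus $h\in F$, and its diagonal is in $F^{(k)}$.
\end{proof}

\section{The case of a Mal'cev polymorphism}\label{sec:malcev}

A \emph{Mal'cev operation} satisfies $p(x,y,y)=p(y,y,x)=x$. A reflexive binary
relation preserved by such an operation is transitive, and we now extend this to
all arities. The operations $q_n$ below are Opr\v{s}al's strong cube terms. We
repeat their short construction.

\begin{lemma}[{\cite[Lemma~4.1]{Opr}}]\label{lem:cube}
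Let $p$ be a Mal'cev operation on $A$ and $n\geq1$. The clone generated by $p$
contains an operation $q_n$, with variables indexed by
$\{0,1\}^n\setminus\{\bOne\}$, where $\bOne=(1,\dots,1)$, such that
$q_n\bigl((a(\epsilon))_{\epsilon\neq\bOne}\bigr)=a(\bOne)$ for every
$a:\{0,1\}^n\to A$ which has a fictitious variable.
\end{lemma}

\begin{proof}
Abbreviate the left side by $q_n(a)$. Put $q_1(a):=a(0)$ and
\[
  q_{n+1}(a):=p\bigl(q_n(a(\cdot,1)),\,q_n(a(\cdot,0)),\,a(\bOne,0)\bigr).
\]
If the last variable of $a$ is fictitious, then the first two arguments of $p$
agree, and the value is $a(\bOne,0)=a(\bOne,1)$. If another one is, then by
induction the value is $p(a(\bOne,1),a(\bOne,0),a(\bOne,0))=a(\bOne,1)$.
\end{proof}

\begin{theorem}\label{thm:malcev}
Let $\rho$ be a relation of arity $m\geq2$ which has internal constants and is
preserved by a Mal'cev operation. Then $\rho$ is $(m-1)$-transitive. Hence it
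satisfies $\wXi_{m-1}$, and it satisfies $\Xi_{m-1}$ if it has constants.
\end{theorem}

\begin{proof}
Let $X=\{0,\dots,m-1\}$ and let $h:X^m\to A$ satisfy \eqref{eq:premise}. For
$\epsilon\in\{0,1\}^X$ put $r_\epsilon:=h(\mu_0,\dots,\mu_{m-1})$, where
$\mu_i=\id$ if $\epsilon_i=1$, and $\mu_i$ is constant with value $i$ if
$\epsilon_i=0$. Then $r_\epsilon\in\rho$ for $\epsilon\neq\bOne$. In both cases
$\mu_i(i)=i$, so $r_\epsilon(i)$ does not depend on $\epsilon_i$. Applying
Lemma~\ref{lem:cube} in each coordinate $i$, we get
\[
  h(\id,\dots,\id)=r_{\bOne}=q_m\bigl((r_\epsilon)_{\epsilon\neq\bOne}\bigr)\in\rho.
\]
The rest follows from Theorem~\ref{thm:trans}.
\end{proof}

\begin{example}
The value $m-1$ cannot be lowered for any $m\geq3$. Take a prime $p\geq m$,
$X=\{0,\dots,m-1\}\subseteq\Z_p$ and $A=\Z_p^2$. Let $\rho$ consist of the maps
$x\mapsto(u(x),v(x))$, where $u$ and $v$ are polynomials of degree at most $1$
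and $m-2$, respectively. This is a subgroup of $A^X$ with constants. Every facet
of
\[
  f\bigl((a_1,b_1),\dots,(a_{m-1},b_{m-1})\bigr):=(0,\,a_1\cdots a_{m-1})
\]
preserves $\rho$. But $f$ does not, since $x^{m-1}$ agrees on $X$ with no
polynomial of smaller degree. Thus $\dim\Pol\rho=m-1$. As $m-1>\log_2m$, no
arrangement of the coordinates turns $\rho$ into a generalized quasiorder.
\end{example}

Aichinger~\cite{Aic} proved that every clone on a finite set which contains the
constants and a Mal'cev operation has the form $\Pol\rho$ for a single relation
$\rho$. Together with Theorem~\ref{thm:malcev} this gives:

\begin{corollary}
The polynomial clone of every finite Mal'cev algebra has finite
$\GQuord$-dimension.\qed
\end{corollary}

No weaker Mal'cev condition will do in Theorem~\ref{thm:malcev}. This yields a
characterization in the spirit of \cite[Section~10(II)]{MP}. Recall that a
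\emph{tolerance} is a reflexive and symmetric compatible binary relation.

\begin{theorem}\label{thm:variety}
The following are equivalent for a variety $\mathcal V$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\mathcal V$ is congruence permutable.
\item On every algebra in $\mathcal V$, each compatible relation with constants
  of arity $m\geq2$ satisfies $\Xi_{m-1}$.
\item On every algebra in $\mathcal V$, each tolerance satisfies $\Xi_d$ for some
  $d$.
\end{enumerate}
\end{theorem}

\begin{proof}
A congruence permutable variety has a Mal'cev term \cite{Mal}, so
(a)$\Rightarrow$(b) is Theorem~\ref{thm:malcev}. (b)$\Rightarrow$(c) is trivial.

(c)$\Rightarrow$(a): Suppose that a tolerance $\rho$ contains $(a,b)$ and $(b,c)$
but not $(a,c)$. Let the $n$-ary operation $f_n$ take the value $a$ at
$(a,\dots,a)$, the value $c$ at $(b,\dots,b)$, and the value $b$ elsewhere. It
does not preserve $\rho$. Each of its facets has its image in $\{a,b\}$ or in
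$\{b,c\}$, and so preserves $\rho$. Thus every $f_n$ is critical, contrary to
(c). Hence all tolerances are transitive. For congruences $\alpha,\beta$, the
tolerance $(\alpha\circ\beta)\cap(\beta\circ\alpha)$ contains $\alpha$ and
$\beta$, so it contains $\alpha\circ\beta$ and $\beta\circ\alpha$. These are
therefore equal.
\end{proof}

\section{A characterization of finite $\GQuord$-dimension}\label{sec:finite}

From now on all base sets are finite. The critical operations $f_n$ in the last
proof depend only on the set of elements which occur among their arguments. We
shall see that infinite dimension always has a witness of nearly this form. One
only has to record the order in which the elements first occur, and to allow a
bounded number of further variables.

\begin{notation}
We identify a word $w=w_1\cdots w_n$ over $A$ with a map $[n]\to A$. The word
$\ofo(w)$ is obtained by keeping only the first occurrence of each letter. Let
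$L(A)$ be the finite set of nonempty words without repeated letters. For
$s_1,\dots,s_n\in A^X$ we define $\langle s_1\cdots s_n\rangle\in L(A)^X$ by
\[
  \langle s_1\cdots s_n\rangle(x):=\ofo\bigl(s_1(x)\cdots s_n(x)\bigr).
\]
This map does not change if a repetition of an earlier $s_i$ is inserted or
deleted. A map $\pi:[n]\to[l]$ is a \emph{rigid surjection} if
$\ofo(\pi)=12\cdots l$. Each partition of $[n]$ into $l$ blocks is the kernel of
exactly one rigid surjection.
\end{notation}

We use the dual Ramsey theorem in the following form (see also \cite{Sol}).

\begin{theorem}[Graham and Rothschild \cite{GR}]\label{thm:GR}
For $1\leq k<l$ and $c\geq1$ there is $N\geq l$ with the following property. For
every colouring of the rigid surjections $[N]\to[k]$ with $c$ colours there is a
rigid surjection $\pi:[N]\to[l]$ such that $\gamma\circ\pi$ has the same colour
for all rigid surjections $\gamma:[l]\to[k]$.
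\end{theorem}

The least such $N$ is denoted by $\GR(k,l,c)$. It has a primitive recursive upper
bound by Shelah~\cite{She}.

\begin{lemma}\label{lem:canon}
Let $|A|\leq k$, let $Y$ be a finite set, $c\geq|Y|^{|A|^k}$ and
$N=\GR(k,k+1,c)$. For every $g:A^N\to Y$ there are a surjection
$\delta:[N]\to[k]$ and a map $h:L(A)\to Y$ such that
$g(w\circ\delta)=h(\ofo(w))$ for all $w\in A^k$.
\end{lemma}

\begin{proof}
Colour a rigid surjection $\delta:[N]\to[k]$ by the function
$A^k\to Y:w\mapsto g(w\circ\delta)$. Theorem~\ref{thm:GR} provides
$\pi:[N]\to[k+1]$ and $G:A^k\to Y$ such that
\[
  G(w)=g(w\circ\gamma\circ\pi)
\]
for all $w\in A^k$ and all rigid surjections $\gamma:[k+1]\to[k]$. Let $\delta$
be any of the maps $\gamma\circ\pi$. We have to show that $G(w)$ depends only on
$\ofo(w)$.

Call a position in a word \emph{redundant} if its letter occurs earlier. If $w$
arises from $z\in A^{k+1}$ by deleting a redundant position, then
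$z=w\circ\gamma$ for a rigid surjection $\gamma$, and so $G(w)=g(z\circ\pi)$.
Apply this to $z=w_1\cdots w_kw_1$, deleting either the last position or a
redundant position of $w$. It follows that $G(w)$ does not change when we delete
a redundant position of $w$ and append $w_1$. Doing this in turn for all
redundant positions of the original word, we get
$G(w)=G(\ofo(w)\,w_1\cdots w_1)$. Since $w_1$ is the first letter of $\ofo(w)$,
we are done.
\end{proof}

\begin{definition}\label{def:ofo}
A relation $\rho\subseteq A^X$ with constants is \emph{ofo-transitive with $q$
parameters} if the following holds for every $h:L(A)\times A^q\to A$. If
\begin{equation}\label{eq:ofo}
  h(\langle s_1\cdots s_n\rangle,t_1,\dots,t_q)\in\rho
\end{equation}
for all $n\geq1$ and all $s_i,t_j\in\rho$ such that some $s_i$ is constant, then
$h(\langle s\rangle,t_1,\dots,t_q)\in\rho$ for all $s,t_j\in\rho$. It is
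\emph{ofo-transitive} if this holds for every $q\geq0$.
\end{definition}

If $|\rho|\leq k$, then it suffices to require \eqref{eq:ofo} for $n=k$, because
repetitions can be deleted and appended.

\begin{theorem}\label{thm:main}
Let $\rho$ be a relation with constants on a finite set $A$, and let
$k\geq|\rho|$. The following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Xi_d(\rho)$ holds for some $d$.
\item $\rho$ is ofo-transitive.
\item $\rho$ is ofo-transitive with $k$ parameters.
\item $\Xi_d(\rho)$ holds for $d=k\cdot\GR\bigl(k,k+1,k^{k^{2k}}\bigr)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b): Let $h$ satisfy the premise of Definition~\ref{def:ofo} and
put
\[
  f(x_0,\dots,x_d,y_1,\dots,y_q):=h(\ofo(x_0\cdots x_d),y_1,\dots,y_q).
\]
A basic translation of $f$ of arity at most $d$ fixes some $x_i$, so it preserves
$\rho$ by \eqref{eq:ofo}. Hence $f\triangleright\rho$, and
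$h(\langle s\rangle,t_1,\dots,t_q)=f(s,\dots,s,t_1,\dots,t_q)\in\rho$.

(b)$\Rightarrow$(c) and (d)$\Rightarrow$(a) are trivial.

(c)$\Rightarrow$(d): Put $N:=\GR(k,k+1,k^{k^{2k}})$ and write
$\rho=\{r_1,\dots,r_k\}$, with repetitions if necessary. Since $\rho$ has
constants, $|A|\leq k$. Suppose that $f$ is critical for $\Pol\rho$ and has arity
$n>kN$. Choose $u_1,\dots,u_n\in\rho$ with $f(u_1,\dots,u_n)\notin\rho$. Some
$s\in\rho$ occurs at least $N$ times in this list, and after permuting the
variables we may assume $u_1=\dots=u_N=s$. For $i>N$ let $u_i=r_{j(i)}$, and
define
\[
  g(x_1,\dots,x_N,y_1,\dots,y_k):=f(x_1,\dots,x_N,y_{j(N+1)},\dots,y_{j(n)}).
\]
Then $g(s,\dots,s,r_1,\dots,r_k)\notin\rho$. On the other hand, fixing any one of
the $x_i$ in $g$ gives an instance of a facet of $f$, and hence a polymorphism of
$\rho$.

Regard $g$ as a map from $A^N$ to $Y:=A^{A^k}$. We have
$|Y|^{|A|^k}=|A|^{|A|^{2k}}\leq k^{k^{2k}}$. So Lemma~\ref{lem:canon} yields a
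surjection $\delta:[N]\to[k]$ and a map $h:L(A)\times A^k\to A$ such that
\[
  h(\langle s_1\cdots s_k\rangle,t_1,\dots,t_k)
  =g(s_{\delta(1)},\dots,s_{\delta(N)},t_1,\dots,t_k)
\]
for all $s_i,t_j\in\rho$. If some $s_i$ is constant, then it occurs among the
first $N$ arguments on the right, because $\delta$ is surjective. So the value is
in $\rho$, and $h$ satisfies the premise of Definition~\ref{def:ofo}. But
\[
  h(\langle s\rangle,r_1,\dots,r_k)=g(s,\dots,s,r_1,\dots,r_k)\notin\rho,
\]
contrary to (c). Thus $\dim\Pol\rho\leq kN$.
\end{proof}

\begin{corollary}\label{cor:decide}
It is decidable whether a relation on a finite set, given by the list of its
tuples, satisfies $\Xi_d$ for some $d$. The problem belongs to
\textup{coNEXPTIME}.
\end{corollary}

\begin{proof}
First check that $\rho$ has constants, and let $k=|\rho|$. A failure of (c) is
witnessed by a table $h$ with at most $k^{2k}$ entries. Its premise consists of
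at most $k^{2k}$ conditions, and its conclusion of $k^{k+1}$.
\end{proof}

\begin{remarknote}
By \cite[Proposition~7.5]{MP}, the ofo-transitive relations are therefore exactly
those which are pp-interdefinable with a generalized quasiorder of some
dimension. Finite sets of relations are covered as well, since such a set has the
same polymorphisms as the direct product of its members.
\end{remarknote}

\section{Clones of large finite dimension}\label{sec:large}

In this section we show that Graham--Rothschild numbers occur as dimensions, up
to a small factor. It is easier to construct minions than clones, so we begin
with a transfer lemma. It uses a device which goes back to Janov and
Mu\v{c}nik~\cite{JM}: the operations cannot distinguish between their own
outputs.

\begin{notation}\label{not:FM}
Let $\emptyset\neq C\subsetneq A$ and let $\chi:A\to B$ be a surjection which is
constant on $C$. For $f:B^n\to C$ put
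$f^\chi(x_1,\dots,x_n):=f(\chi(x_1),\dots,\chi(x_n))$. For a minion with
constants $M$ from $B$ to $C$, let $F_M$ consist of the projections on $A$, the
constant operations on $A$, and all $f^\chi$ with $f\in M$.
\end{notation}

\begin{lemma}\label{lem:transfer}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item $F_M$ is a clone, and $f^\chi\in F_M\iff f\in M$. The map $M\mapsto F_M$ is
  injective and preserves nonempty unions and intersections.
\item $\dim M\leq\dim F_M\leq\max\{2,\dim M\}$.
\item If $M$ is $k$-determined and $k\geq2$, then $F_M$ is $k$-determined.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): If $g\in F_M$ is not a projection, then $\chi\circ g$ is constant. So
substituting members of $F_M$ into $f^\chi$ gives $(f')^\chi$ for an instance
$f'$ of $f$, and $F_M$ is a clone. The operation $f^\chi$ determines $f$, is
never a projection, and is constant only if $f$ is. This gives the other
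statements.

For (ii) and (iii) we need the following.

\underline{Claim:} If the basic translations of $g:A^n\to A$ of arity at most $2$
are in $F_M$, then $g$ is a projection, a constant, or of the form $f^\chi$ with
$f:B^n\to C$.

Suppose first that some unary basic translation, in the variable $x_i$, is the
identity. If we release one further variable, we get a surjective binary member
of $F_M$ which depends on $x_i$, that is, the projection onto $x_i$. So the
translation remains the identity when one of the fixed values is changed.
Repeating this, we find that $g$ is the $i$-th projection. Otherwise, each unary
basic translation is constant, or maps into $C$ and factors through $\chi$. If
$g$ takes a value outside $C$ at some point, then all unary translations through
that point are constant, and in the same way we find that $g$ is constant. If
not, then $g$ maps into $C$ and factors through $\chi$ in each variable. This
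proves the claim.

(ii): The facets of $f^\chi$ are the $(f')^\chi$ for the facets $f'$ of $f$. So
$f^\chi$ is critical for $F_M$ if and only if $f$ is critical for $M$. By the
claim, every critical operation of arity at least $3$ has the form $f^\chi$.

(iii): Let all $k$-ary instances of $g$ be in $F_M$. By the claim we may assume
$g=f^\chi$. By (i), all $k$-ary instances of $f$ are in $M$, so $f\in M$.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $2\leq a<l$, $c\geq1$ and $N=\GR(a,l,c)$. On a set with $a+c$ elements there
is a relation $\rho$ with constants, of arity $(a+c)^{l^2}$, such that
\[
  \Bigl\lfloor\frac{N-2}{l-1}\Bigr\rfloor\leq\dim\Pol\rho\leq N-1.
\]
\end{theorem}

\begin{proof}
Let $B=[a]$ and $C=\{0,1,\dots,c\}$. We construct an $l^2$-determined minion with
constants $M$ from $B$ to $C$ whose dimension lies within the stated bounds. This
is enough: we can take $|A|=a+c$ in \ref{not:FM}, and $N-1\geq2$, so by
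Lemma~\ref{lem:transfer} the relation $\rho=F_M^{(l^2)}$ is as required.

For $f:B^n\to C$ let $Z(f):=f^{-1}(0)$, and for $E\subseteq[n]$ let
\[
  Z_E:=\{x\in B^n\mid x_i=1\text{ for all }i\in E\}.
\]
Call $g:B^{l-1}\to C$ \emph{homogeneous} if $Z(g)=\{\bOne\}$ and $g$ is constant
on the set of all $z$ for which the word $1z$ is a rigid surjection $[l]\to[a]$.
Let $M$ consist of
\begin{itemize}
\item all $f$ with $Z(f)=\emptyset$, and
\item all $f$ such that $Z(f)=Z_E$ for some $E$, the variables outside $E$ are
  fictitious, and no instance of $f$ is homogeneous.
\end{itemize}
If $Z(f)=Z_E$, then an instance of $f$ either has no zero or has the zero set
$Z_{E'}$, where $E'$ is the set of variables put into places from $E$. It follows
that $M$ is a minion with constants.

\underline{Step 1:} \emph{If the basic translations of $f$ of arity at most $2$
are in $M$ and $Z(f)\neq\emptyset$, then $Z(f)=Z_E$ for some $E$.}

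A unary member of $M$ has the zero set $\emptyset$, $\{1\}$ or $B$. So $Z(f)$ is
closed under replacing entries by $1$, and $\bOne\in Z(f)$. Let $E$ be the set of
those $i$ for which the unary translation through $\bOne$ in the variable $x_i$
has the zero set $\{1\}$. If $x\in Z(f)$ and $x_i\neq1$, then replacing the other
entries by $1$ shows $i\notin E$. Thus $Z(f)\subseteq Z_E$. For $x\in Z_E$ we
show $f(x)=0$ by induction on the number of entries different from $1$. If there
is at most one, this follows from the definition of $E$. If $x_i\neq1$ and
$x_j\neq1$ with $i\neq j$, then the binary translation through $x$ in these two
variables vanishes at $(x_i,1)$ and $(1,x_j)$. Its zero set is a direct product,
so it vanishes at $(x_i,x_j)$.

\underline{Step 2:} \emph{$M$ is $l^2$-determined.}

Let all instances of $f$ of arity at most $l^2$ be in $M$. Then none of them is
homogeneous, and by Step~1 we may assume $Z(f)=Z_E$. Let $x$ and $y$ agree on
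$E$. Take $a^2$ variables $z_{b,b'}$ ($b,b'\in B$), and let $g$ be the instance
of $f$ which has $z_{x_i,y_i}$ in place $i$. Then $g\in M$ and $Z(g)=Z_{E'}$,
where $E'$ contains only variables of the form $z_{b,b}$. So $g$ depends only on
these. Evaluating $g$ at $z_{b,b'}=b$ and at $z_{b,b'}=b'$ gives $f(x)=f(y)$.
Hence $f\in M$.

\underline{Step 3:} \emph{$\dim M\leq N-1$.}

Let all basic translations of $f$ of arity at most $N-1$ be in $M$. Again we may
assume $Z(f)=Z_E$. Suppose that $|E|\geq N-1$. Keep $N-1$ variables from $E$ and
fix all others at $1$. This gives $f'\in M$ with $Z(f')=\{\bOne\}$. Colour each
rigid surjection $1x:[N]\to[a]$ by $f'(x)\in[c]$, and take $\pi:[N]\to[l]$ from
Theorem~\ref{thm:GR}. With $z_1$ standing for the constant $1$, the instance
\[
  g(z_2,\dots,z_l):=f'(z_{\pi(2)},\dots,z_{\pi(N)})
\]
is homogeneous, a contradiction. So $|E|\leq N-2$. For $j\notin E$, each basic
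translation which keeps exactly the variables in $E\cup\{j\}$ is therefore in
$M$. Its zero set is given by $E$, so it does not depend on $x_j$. Thus $f$
depends only on the variables in $E$. It is then an instance of a basic
translation of arity $|E|$, and belongs to $M$.

\underline{Step 4:} \emph{$\dim M\geq t:=\lfloor(N-2)/(l-1)\rfloor$.}

We may assume $t\geq1$, so that $N-1\geq l$. By the minimality of $N$, the
partitions of $[N-1]$ into $a$ blocks have a colouring $\kappa$ with colours in
$[c]$ such that every partition into $l$ blocks has two coarsenings of different
colours. Define $f:B^{N-2}\to C$ by
\[
  f(x):=\begin{cases}
    0&\text{if }x=\bOne,\\
    \kappa(\ker(1x))&\text{if }1x:[N-1]\to[a]\text{ is surjective},\\
    1&\text{otherwise.}
  \end{cases}
\]
An $(l-1)$-ary instance $g$ of $f$ with $Z(g)=\{\bOne\}$ uses all its variables
and no constant other than $1$. So it arises as in Step~3 from a surjection
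$\pi:[N-1]\to[l]$ with $\pi(1)=1$. As $1z$ runs through the rigid surjections
$[l]\to[a]$, the value $g(z)$ runs through the colours of all $a$-block
coarsenings of $\ker\pi$. Hence $g$ is not homogeneous, and $f\in M$.

Now let $\tilde f(x):=f(x)$ if fewer than $t$ entries of $x$ differ from $1$, and
$\tilde f(x):=1$ otherwise. Divide the variables into $l-1$ groups of size at
least $t$ and identify those in each group. The resulting instance of $\tilde f$
is $0$ at $\bOne$ and $1$ elsewhere, so it is homogeneous and $\tilde f\notin M$.
A basic translation of $\tilde f$ of arity less than $t$ either uses a constant
other than $1$ and has no zero, or equals the corresponding translation of $f$.
In both cases it is in $M$. So a critical basic translation of $\tilde f$ has
arity at least $t$.
\end{proof}

\begin{corollary}\label{cor:growth}
For $k\geq2$, let $D(k)$ be the largest finite value of $\dim\Pol\rho$ among the
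relations $\rho$ with constants and $|\rho|\leq k$. Put
$G(k):=\GR(k,k+1,k^{k^{2k}})$ and $n:=k+k^{k^{2k}}$. Then
\[
  D(k)\leq k\,G(k)\qquad\text{and}\qquad
  G(k)\leq k\,D\bigl(n^{n^{(k+1)^2}}\bigr)+k+1.
\]
The function $D$ has a primitive recursive upper bound, but it is not bounded by
any tower of exponentials of fixed height.
\end{corollary}

\begin{proof}
The first inequality is Theorem~\ref{thm:main}, and with \cite{She} it gives the
primitive recursive bound. The second is Theorem~\ref{thm:lower} for
$(a,l,c)=(k,k+1,k^{k^{2k}})$.

For the last statement we use the standard colouring of shift graphs
(cf.~\cite{EH}). Call a colouring of the increasing $j$-tuples from an ordered
set \emph{proper} if $(m_1,\dots,m_j)$ and $(m_2,\dots,m_{j+1})$ get different
colours whenever $m_1<\dots<m_{j+1}$. Suppose that these colours are binary
strings of length $b$. Colour $(m_1,\dots,m_{j+1})$ by the first position at
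which the two strings differ, together with the digit of the first string there.
This is a proper colouring of $(j+1)$-tuples with $2b$ colours. Hence, if $n_1=6$
and $n_{r+1}=2^{n_r/2}$, the increasing $r$-tuples from $[n_r]$ have a proper
colouring with $6$ colours.

For $N\leq n_r$, give a partition of $[N]$ into $r+1$ blocks the colour of the
tuple of its block minima other than $1$. In a partition into $r+2$ blocks,
ordered by their minima, we can merge either the second or the last block with
the first, and the two results have different colours. So $\GR(r+1,r+2,6)>n_r$.
Theorem~\ref{thm:lower} now gives a relation of arity $(r+7)^{(r+2)^2}$ on $r+7$
elements whose clone has finite dimension at least
$\lfloor(n_r-1)/(r+1)\rfloor$. This outgrows every tower of fixed height in $r$,
and hence in $|\rho|$.
\end{proof}

\section{Intersections and joins}\label{sec:chains}

A clone of finite dimension is the polymorphism clone of a generalized quasiorder
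\cite[Proposition~7.2]{MP}. Hence the clones determined by generalized
quasiorders are the intersections of clones of finite dimension. Moorhead and
P\"oschel ask whether, on a finite set, such an intersection again has finite
dimension \cite[Section~10(I)]{MP}. On two elements it does
\cite[Example~8.2]{MP}. On three elements there are continuum many clones with
constants \cite{ADH}, and we find equally many counterexamples.

\begin{theorem}\label{thm:chain}
On every finite set with at least three elements there is an infinite descending
chain of clones of finite dimension, and there are continuum many clones of
infinite dimension which are determined by generalized quasiorders.
\end{theorem}

\begin{proof}
A vertex of a finite simple graph is \emph{universal} if it is adjacent to all
other vertices. For a nonempty set $T\subseteq\{8,9,\dots\}$, let $\mathcal G_T$
be the class of graphs $H$ such that $H-U$ has maximum degree at most $2$ and no
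cycle with length in $T$, where $U$ is the set of universal vertices. Both
conditions pass to subgraphs, so it suffices to check them for some set $U$ of
universal vertices.

For a graph $H$ whose vertex set is contained in $[n]$, define
$f_H:\{0,1\}^n\to\{0,1\}$ by $f_H(x)=1$ if and only if $\{i\mid x_i=1\}$ is a
(possibly empty) clique of $H$. This function determines $H$. Let $M_T$ consist
of the zero functions and all $f_H$ with $H\in\mathcal G_T$.

\emph{$M_T$ is a minion with constants.} Complete graphs give the constant $1$.
Permuting variables relabels $H$, and adding a fictitious variable adds a
universal vertex. Fixing a variable gives the zero function or the function of an
induced subgraph. Now identify $x_j$ with $x_i$. If $\{i,j\}$ is not an edge,
this removes $i$ and $j$ from $H$. If it is an edge, then $i$ and $j$ are
replaced by one vertex which is adjacent to their common neighbours. Call the new
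graph $H'$. If $i$ or $j$ is universal, then $H'$ is isomorphic to an induced
subgraph of $H$. Otherwise the vertices of $U$ remain universal, and $H'-U$ is
isomorphic to a subgraph of $H-U$. In all cases we stay in $\mathcal G_T$.

\emph{We have $\dim M_T=\sup T$.} If $H$ is a cycle on $[t]$ with $t\geq8$, then
$f_H\in M_T$ exactly when $t\notin T$, and all facets of $f_H$ are in $M_T$. So
$\dim M_T\geq\sup T$, and the $M_T$ are pairwise distinct. Conversely, let $T$ be
finite and let all basic translations of $f\neq0$ of arity at most $\max T$ be in
$M_T$. The unary ones show that $f$ is antitone. A minimal zero of $f$ with three
or more entries $1$ would give a ternary basic translation which vanishes only at
$(1,1,1)$, and this function is not in $M_T$. Hence $f=f_H$ for a graph $H$.

Suppose that $H\notin\mathcal G_T$. If a nonuniversal vertex has three
nonuniversal neighbours, then these four vertices and one non-neighbour of each
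induce a graph outside $\mathcal G_T$ with at most $8$ vertices. Otherwise $H$
has an induced cycle with length in $T$. In both cases, fixing the remaining
variables at $0$ gives a basic translation outside $M_T$ of arity at most
$\max T$, a contradiction. So $f\in M_T$.

Finally, let $B=C=\{0,1\}\subsetneq A$ in \ref{not:FM}, and let $\chi$ be $0$ on
$C$ and $1$ elsewhere. By Lemma~\ref{lem:transfer}, the clones $F_{M_T}$ are
pairwise distinct, and
\[
  \dim F_{M_T}=\sup T,\qquad F_{M_T}=\bigcap_{t\in T}F_{M_{\{t\}}}.
\]
The sets $T=\{8,\dots,t\}$ give the chain, and the infinite sets $T$ give the
continuum many clones.
\end{proof}

Joins, which are also asked about in \cite[Section~10(I)]{MP}, can even leave the
class of clones determined by generalized quasiorders.

\begin{example}
Keep $A$ and $\chi$ from the last proof, and let $M$ and $M'$ consist of the
monotone and of the antitone Boolean functions. By Lemma~\ref{lem:transfer},
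$F_M$ and $F_{M'}$ have dimension at most $2$, and their join is
$F:=F_{M\cup M'}$. For $n\geq2$, let $g_n$ be the $n$-ary Boolean function which
is $0$ exactly when all its arguments are equal. Its facets are in $M\cup M'$. So
a $d$-dimensional generalized quasiorder which is preserved by $F$ is also
preserved by $g_{d+1}^\chi$, and hence by its instance $g_2^\chi$. But
$g_2^\chi\notin F$. Thus $F$ is not determined by generalized quasiorders.
\end{example}

\section{Concluding remarks, questions and problems}\label{sec:conclusion}

We close with three questions which our arguments do not settle.

(I) \emph{Complexity.} Is the problem in Corollary~\ref{cor:decide} complete for
coNEXPTIME?

(II) \emph{A fixed base set.} The base sets in the lower bounds of
Corollary~\ref{cor:growth} grow with $k$. How fast does $D(k)$ grow if the base
set is fixed, for instance with three elements?

(III) \emph{Clones which are not finitely related.} Let $F$ be determined by
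generalized quasiorders, let $h:L(A)\times A^q\to A$, and put
$h_n(x,y):=h(\ofo(x_1\cdots x_n),y)$. If fixing any one $x_i$ in any $h_n$ gives
a member of $F$, then $h_1\in F$, by the argument for (a)$\Rightarrow$(b) in
Theorem~\ref{thm:main}. By the argument for (c)$\Rightarrow$(d), a finitely
related clone with constants which has this closure property is determined by a
generalized quasiorder. Does the property characterize the Galois closed clones
of $\Pol-\GQuord$ among all clones with constants?

\end{document}
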